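\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\title[Elliptic manifolds and complete intersections]{Elliptic manifolds and the arithmetic\\ of Artinian complete intersections}
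\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an arithmetic obstruction to realizing a rationally elliptic homotopy type by a manifold which is elliptic over all fields. If an artinian weighted complete intersection has bad reduction at a prime $p$ larger than its formal dimension, then every $1$-connected closed manifold realizing it has exponentially growing mod $p$ loop space homology. We detect bad reduction by a rational homotopy invariant, the resultant of the relations modulo powers. It follows that in every even dimension at least $6$ there are infinitely many rationally elliptic homotopy types of closed manifolds which force positive topological entropy, for all metrics on all their members. For complete intersections of quadrics we determine ellipticity at every prime, and deduce that the elliptic manifolds form a discrete subset of the moduli space.
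\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Complete intersections}
\label{subsec:ci}

A {\it weighted artinian complete intersection} ($WACI$) over a field $\Bbbk$ is a finite dimensional graded algebra
\begin{equation}
\label{eq:waci}
\A=\Bbbk[x_1,\dots,x_n]/(f_1,\dots,f_n)\, ,
\end{equation}
with variables of degrees $2w_i>0$ and homogeneous relations of degrees $2d_j>0$. The relations then form a regular sequence. We call half of the degree the {\it weight}. Unless otherwise stated, $\Bbbk=\Q$. The Hilbert series with respect to weight is
\begin{equation}
\label{eq:hilb}
h(t)=\sum_{k=0}^{s}h_kt^k=\prod_{i=1}^n\frac{1-t^{d_i}}{1-t^{w_i}}\, .
\end{equation}
We write $m=2s$ for the formal dimension and $\chi=h(1)$ for the Euler characteristic.

By a theorem of Halperin~\cite{H1}, these algebras are the rational cohomology rings of the rationally elliptic spaces with non-zero Euler characteristic, and they determine the rational homotopy type. One calls $\A$ {\it smoothable} if $\A\cong H^*(M,\Q)$ for a $1$-connected closed smooth manifold $M$. This is automatic when $4\nmid m$, by Sullivan~\cite{Su} and Barge~\cite{Ba}. Papadima and P\u{a}unescu~\cite{PP} gave an arithmetic test for $m=4$ and $8$, and used it to construct families of rationally elliptic manifolds.

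\subsection{The ellipticity problem}
\label{subsec:ell}

Let $X$ be a $1$-connected finite complex. It is {\it $p$-elliptic} if $\dim H_i(\Omega X,\F_p)$ grows at most polynomially, and {\it elliptic} if this holds for every prime $p$; see~\cite{FHT3}. We say that the mod $p$ loop space homology {\it grows exponentially} if
\[
\limsup_{i\to\infty}\frac{1}{i}\log\dim H_i(\Omega X,\F_p)>0\, .
\]
For the geometry of a $1$-connected closed manifold, all coefficient fields count. Exponential growth for a single $p$ implies that the geodesic flow of every $C^\infty$ metric has positive topological entropy (Gromov, Yomdin and Paternain; see \cite[Chapter 5]{Pa} and~\cite{PaP}). The integral form of Bott's conjecture asserts that non-negative sectional curvature implies ellipticity.

A rationally elliptic manifold is $p$-elliptic for all but finitely many $p$ (McGibbon and Wilkerson~\cite{MW}). Exceptional primes are easy to create, by taking connected sums with rational homology spheres. This leaves the rational homotopy type unchanged, and raises the following question:
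\begin{quote}
is every rationally elliptic closed manifold rationally equivalent to an elliptic one?
\end{quote}
The answer is yes up to dimension $5$, by the results of Paternain and Petean~\cite{PaP}. For the rational classification in the next dimensions, see Herrmann~\cite{He}. The relation between rational ellipticity and zero entropy is also the subject of \cite[Problem B]{MMR}.

\subsection{Main results}
\label{subsec:res}

We show that the answer is no in every even dimension $m\ge 6$, for arithmetic reasons.

In Section~\ref{sec:res} we define good reduction of a $WACI$ at a prime $p$, and construct an invariant
\[
\rho(\A)\in\Q^*/\pm(\Q^*)^{\chi}\, .
\]
Theorem~\ref{thm:rho} says that good reduction forces $v_p(\rho(\A))\equiv 0 \pmod{\chi}$, where $v_p$ is the $p$-adic valuation. The difficulty is that a model of $\A$ over $\Zp$ may need generators which are rationally decomposable.

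In Section~\ref{sec:loop} we identify good reduction as the obstruction to $p$-ellipticity, for every $WACI$ and every $p>m$ (Theorem~\ref{thm:local}). If the reduction is good, $\A$ is realized by a $p$-elliptic finite complex. If it is bad, every manifold realizing $\A$ has exponentially growing mod $p$ loop space homology.

Section~\ref{sec:hom} treats algebras generated in degree $2$. Here the obstruction is classical: if $\A$ is realized by an elliptic manifold, or by a manifold with a metric of zero entropy, then the resultant $\Res(f_1,\dots,f_n)$ is an $e$-th power, up to sign and primes $p\le m$, where
\[
e=\frac{d_1\cdots d_n}{\lcm(d_1,\dots,d_n)}\, .
\]
When $e>1$, this excludes all systems of relations outside a set of density zero (Theorem~\ref{thm:hom}). The negative answer to the question in \S\ref{subsec:ell} is Corollary~\ref{cor:ent}. For quadrics we remove the restriction on $p$: a $1$-connected closed $2n$-manifold with $b_2\ge n$ is elliptic if and only if its integral cohomology ring is defined by $n$ quadrics in $n$ variables with resultant $\pm1$ (Theorem~\ref{thm:quad}). Hence such manifolds form a discrete set in the moduli space (Corollary~\ref{cor:disc}). We end with the two families from~\cite{PP}.

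Our tools are Cayley's determinant of a complex, the large prime models of Anick~\cite{An} and Halperin~\cite{H2}, and the theory of loop space homology due to F\'elix, Halperin, Lemaire and Thomas. Outside the quadratic case we make no claim about ellipticity at primes $p\le m$. Our results obstruct non-negative curvature only conditionally on the integral Bott conjecture.

\section{Good reduction and the resultant}
\label{sec:res}

We say that a $WACI$ $\A$ has {\it good reduction} at $p$ if there is a commutative graded $\Zp$-algebra $R$, free of finite rank as a module, such that $R\otimes\Q\cong\A$ and $R/pR$ is a $WACI$ over $\F_p$. No condition is put on the number or the weights of the generators of $R$.

\subsection{Presentations}
\label{subsec:pres}

By a {\it presentation} we mean an expression \eqref{eq:waci}, with as many relations as variables. It is {\it minimal} if no relation has a linear term. Its Koszul complex is
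\[
K(f)=\Bbbk[x_1,\dots,x_n]\otimes\Lambda(y_1,\dots,y_n)\, ,\qquad \partial y_j=f_j\, ,
\]
where $y_j$ has homological degree $1$ and weight $d_j$. The homology of $K(f)$ is $\A$. Hence the part of weight $k$, written $K(f)_k$, is a finite dimensional acyclic complex when $k>s$. For a single variable $u$, put $K(u)=\Bbbk[u]\otimes\Lambda(y)$, with $\partial y=u$.

\begin{lemma}
\label{lem:pres}
Let $\Bbbk[x]/(f)$ be a minimal presentation of a $WACI$.
\begin{enumerate}
\item \label{p1}
Every $w_i$ is a proper divisor of some $d_j$.
\item \label{p2}
If $\Bbbk[z]/(g)$ is any presentation of the same algebra, there is an isomorphism of bigraded differential algebras
\[
K(g)\cong K(f)\otimes K(u_1)\otimes\dots\otimes K(u_l)\, ,
\]
with $l=0$ if the second presentation is minimal. In particular, the weights of the variables $z$ and of the relations $g$ are obtained by adding one and the same list, the weights of $u_1,\dots,u_l$, to $(w_i)$ and to $(d_j)$.
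\end{enumerate}
\end{lemma}

\begin{proof}
Part~\eqref{p1}. The relations do not all vanish on the $x_i$-axis. So some $f_j$ contains a monomial $x_i^a$, and $a\ge2$ by minimality.

Part~\eqref{p2}. Suppose that $g_j$ contains a variable $z_i$ with non-zero coefficient. By homogeneity, $z_i$ occurs in no other monomial of $g_j$, so we may replace it by the new variable $u=g_j$. Subtracting multiples of $y_j$ from the other exterior generators, we remove $u$ from the other relations. This splits off a factor $K(u)$. Repeating, we may assume that $\Bbbk[z]/(g)$ is minimal.

An isomorphism of the two quotients now lifts to a graded map of polynomial rings. The lift is bijective on indecomposables, hence bijective, and it identifies the two ideals. Two homogeneous regular sequences generating the same ideal differ by an invertible homogeneous matrix. This matrix gives the isomorphism of Koszul complexes.
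\end{proof}

\subsection{The invariant}
\label{subsec:inv}

A finite acyclic complex $C$ of $\Q$-vector spaces with given bases has a determinant $\Delta(C)\in\Q^*/\pm1$; see \cite[Appendix A]{GKZ}. We normalize it so that $\Delta(C_1\to C_0)$ is the determinant of the differential. We use three standard properties.
\begin{itemize}
\item[(D1)] If $\varphi\colon C\to C'$ is an isomorphism of complexes, then
$\Delta(C')=\Delta(C)\prod_i\det(\varphi_i)^{(-1)^i}$.
\item[(D2)] $\Delta$ is multiplicative on direct sums, and equals $\pm1$ on the cone of an identity map.
\item[(D3)] If the bases span an acyclic subcomplex over $\Zp$, then $v_p(\Delta(C))=0$.
\end{itemize}

For $k>s$, let $\Delta_k(f)$ be the determinant of $K(f)_k$ with respect to the monomial bases. Choose a minimal presentation of $\A$, put $L=\lcm(d_1,\dots,d_n)$, and define
\begin{equation}
\label{eq:rho}
\rho(\A)=\prod_{k=s+1}^{s+L}\Delta_k(f)\ \in\ \Q^*/\pm(\Q^*)^{\chi}\, .
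\end{equation}

\begin{theorem}
\label{thm:rho}
The class $\rho(\A)$ depends only on the graded algebra $\A$. If $\A$ has good reduction at $p$, then $v_p(\rho(\A))\equiv0\pmod{\chi}$.
\end{theorem}

\begin{proof}
We first prove the following claim: if $\Q[z]/(g)$ is a presentation of $\A$ in which the weights of all variables and relations divide $L$, then
\begin{equation}
\label{eq:claim}
\prod_{k=s+1}^{s+L}\Delta_k(g)\equiv\prod_{k=s+1}^{s+L}\Delta_k(f)
\qquad\text{modulo}\quad\pm(\Q^*)^{\chi}\, .
\end{equation}

Let $\varphi$ be the isomorphism from Lemma~\ref{lem:pres}\eqref{p2}. As a based complex, $K(u)$ is the direct sum of $\Q$ and the two-term complexes $\Q\, u^iy\to\Q\, u^{i+1}$. By (D2), tensoring with $K(u)$ does not change $\Delta_k$. By (D1), the ratio $\Delta_k(f)/\Delta_k(g)$ is therefore the alternating product of the determinants of $\varphi$ in weight $k$.

To compute this product, identify the underlying bigraded algebras of the source and the target, by matching their generators. Then $\varphi$ preserves the filtration by word length, so we may replace it by the automorphism given by its linear part. Over $\C$ we may make the linear part triangular, and then replace it by its diagonal. None of these steps changes the determinants.

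Suppose that a variable of weight $w$ is multiplied by $\alpha$. In \eqref{eq:hilb}, replace the corresponding factor $(1-t^w)^{-1}$ by $(1-qt^w)^{-1}$, and differentiate at $q=1$. We see that the exponent of $\alpha$ in our product is the coefficient of $t^k$ in $h(t)\,t^w/(1-t^w)$. For $k>s$, this coefficient is
\[
\mu_w(k)=\sum_{j\equiv k\ (\mathrm{mod}\ w)}h_j\, .
\]
In the same way, the eigenvalue on an exterior generator of weight $w$ has exponent $-\mu_w(k)$. Let $a_w,b_w\in\Q^*$ be the determinants of the linear part of $\varphi$ on the polynomial and on the exterior generators of weight $w$. We have shown that
\[
\Delta_k(f)=\pm\Delta_k(g)\prod_w(a_w/b_w)^{\mu_w(k)}\, .
\]
If $w\mid L$, the sum of $\mu_w(k)$ over $L$ consecutive values of $k$ is $\chi L/w$. This proves \eqref{eq:claim}. By Lemma~\ref{lem:pres}, the claim applies to all minimal presentations, so $\rho(\A)$ is well defined.

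Now let $R$ be a model of $\A$ with good reduction at $p$. Choose a minimal presentation $R/pR=\F_p[z]/(\bar g)$, and lift the variables to $R$. By Nakayama's lemma, $\Zp[z]\to R$ is onto. Since $R$ is free, the kernel reduces modulo $p$ to $(\bar g)$. Hence it is generated by homogeneous lifts $g_j$ of the $\bar g_j$, and
\begin{equation}
\label{eq:model}
R=\Zp[z]/(g)\, .
\end{equation}
For $k>s$, the weight $k$ part of the Koszul complex of $g$ over $\Zp$ is acyclic modulo $p$, hence acyclic. By (D3), $v_p(\Delta_k(g))=0$.

The presentation $\A=\Q[z]/(g)$ need not be minimal, since the $g_j$ may have linear terms divisible by $p$. Let $E$ be the list of additional weights given by Lemma~\ref{lem:pres}\eqref{p2}. Each $a\in E$ is the weight of a variable $z_i$. By Lemma~\ref{lem:pres}\eqref{p1}, applied over $\F_p$, it properly divides the weight of some $g_j$. That weight is one of $d_1,\dots,d_n$, or else a larger member of $E$. By descending induction, all members of $E$ divide $L$. Thus \eqref{eq:claim} applies to $g$, and the theorem follows.
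\end{proof}

\section{Large primes, and the growth of loop space homology}
\label{sec:loop}

\begin{theorem}
\label{thm:local}
Let $\A$ be a $WACI$ of formal dimension $m>0$, and let $p>m$ be a prime.
\begin{enumerate}
\item \label{l1}
Suppose that $\A$ has bad reduction at $p$. Let $X$ be a $1$-connected finite complex of dimension less than $p$ with $H^*(X,\Q)\cong\A$, for instance a closed manifold realizing $\A$. Then $H_*(\Omega X,\F_p)$ grows exponentially.
\item \label{l2}
If $\A$ has good reduction at $p$, then $\A$ is the rational cohomology of a $p$-elliptic finite complex.
\end{enumerate}
\end{theorem}

We prove this at the end of the section, after three lemmas.

\subsection{Sullivan models modulo $p$}
\label{subsec:models}

Let $X$ be a $1$-connected finite complex, and $G=H_*(\Omega X,\F_p)$. We quote the following results. The first two hold for every prime.
\begin{itemize}
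\item[(F1)] If $X$ is not $p$-elliptic, there is $C>1$ such that $\sum_{i\le N}\dim G_i\ge C^{\sqrt N}$ for infinitely many $N$ (\cite{FHT3}).
\item[(F2)] If $X$ is $p$-elliptic, then $G$ is a finitely generated noetherian algebra, and $\Ext_G(\F_p,G)$ is one-dimensional. Its homological degree $r$ is called the {\it depth} of $G$, and $\sum_{i\le N}\dim G_i=O(N^r)$ (\cite{FHLT}, \cite{FHT1}, \cite{FHT2}).
\item[(F3)] Let $p$ be odd and $\dim X<p$. Then $C^*(X,\F_p)$ is weakly equivalent, as a differential algebra, to a minimal Sullivan algebra $(\Lambda V,d)$ over $\F_p$, with $V=V^{\ge2}$ of finite type. The algebra $G$ is the enveloping algebra of a graded Lie algebra $\mathfrak g$, with $\mathfrak g_i$ dual to $V^{i+1}$. There is an acyclic closure $(\Lambda V\otimes\Gamma(sV),D)$, where $\Gamma$ denotes divided powers. The image of $D$ lies in $\Lambda^+V\otimes\Gamma(sV)$, and each $\Lambda V^{<j}\otimes\Gamma(sV^{<j})$ is an acyclic subalgebra (\cite{An}, \cite{H2}).
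\end{itemize}
Here $\Lambda V$ is polynomial on $V^{\mathrm{even}}$ and exterior on $V^{\mathrm{odd}}$. In the next three lemmas $2\le c=\dim X<p$, and $\Lambda V^{\ge j}$ denotes the quotient of $(\Lambda V,d)$ by the ideal generated by $V^{<j}$.

The lemmas adapt known arguments to characteristic $p$. The first follows Avramov's treatment of local rings \cite[\S6.3]{Av}, the second follows the proof of the rational dichotomy \cite[\S33]{FHT4}, and the third follows Halperin~\cite{H1}.

\begin{lemma}
\label{lem:cup}
For every $j$, any product of $c$ classes of positive degree in $H^*(\Lambda V^{\ge j})$ is zero.
\end{lemma}

\begin{proof}
The projection from $E=\Lambda V\otimes\Gamma(sV^{<j})$ to $\Lambda V^{\ge j}$ is a quasi-isomorphism of algebras. A cocycle of positive degree in $E$ is a coboundary in the full acyclic closure. Hence it lies in $\Lambda^+V\otimes\Gamma(sV^{<j})$.

Since $H^{>c}(\Lambda V)=0$, there is a quasi-isomorphism of algebras $\Lambda V\to T$ with $T^{>c}=0$. It induces a quasi-isomorphism $E\to T\otimes\Gamma(sV^{<j})$, which kills every product of $c$ such cocycles.
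\end{proof}

\begin{lemma}
\label{lem:exp}
If $V$ is infinite dimensional, then $G$ grows exponentially.
\end{lemma}

\begin{proof}
For $j\ge2$, put $U_j=\bigoplus_{j\le k\le 2j-2}V^k$ and $\lambda(j)=\dim U_j$.

{\em Step 1: $\lambda$ is unbounded.} Otherwise $\dim\mathfrak g_{\le N}=O(\log N)$, and the Poincar\'e--Birkhoff--Witt theorem gives $\sum_{i\le N}\dim G_i\le N^{O(\log N)}$. By (F1) and (F2), $G$ is finitely generated. So $\mathfrak g$ is generated in degrees $\le b$, for some $b$. Since $\mathfrak g$ is infinite dimensional, it cannot vanish in $b$ consecutive positive degrees. Then $\lambda(j)\ge\lfloor(j-1)/b\rfloor$, a contradiction.

{\em Step 2: the numbers $\dim V^k$ are unbounded.} Let $U$ be $U_j$ or $V^j$. Let $\pi\colon\Lambda V^{\ge j}\to\Lambda U$ be the algebra map which kills the generators of other degrees. The elements of $U$ are cocycles in $\Lambda V^{\ge j}$, for degree reasons. By Lemma~\ref{lem:cup}, $\Lambda^cU$ consists of coboundaries. Therefore
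\begin{equation}
\label{eq:ideal}
\Lambda^cU\subset\pi(dV^{\ge 2j-1})\cdot\Lambda U\, ,\qquad
\pi(dV^{\ge 2j-1})\subset\Lambda^{\ge2}U\, .
\end{equation}
Set $\alpha=(2c)^{-c-1}$ and $u=\dim U$, and assume $\alpha u\ge2$. Then $\dim\Lambda^cU\ge\binom uc\ge(u/c)^c$.

Take $U=U_j$. Only generators with degrees in $[2j-1,2cj]$ contribute to \eqref{eq:ideal}. If there are $N$ of them, counting modulo $\Lambda^{>c}U$ gives $N(u+1)^{c-2}\ge(u/c)^c$. The interval $[2j-1,2cj]$ is covered by at most $2c$ intervals $[j',2j'-2]$ with $j'\le2cj$. For one of them $\lambda(j')\ge\alpha u^2$, that is,
\[
\alpha\lambda(j')\ge(\alpha\lambda(j))^2\, .
\]
By Step 1 we may start at some $j_0$ and iterate. We obtain $j_i\le(2c)^ij_0$ with $\alpha\lambda(j_i)\ge2^{2^i}$. So $\lambda(j_i)/j_i$ is unbounded, and hence so is $\dim V^k$.

{\em Step 3.} Choose $k$ with $\alpha\dim V^k\ge2$, and apply \eqref{eq:ideal} with $j=k$ and $U=V^k$. Now $\Lambda^lU$ is concentrated in degree $lk$, so
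\[
\sum_{l=2}^{c}u^{c-l}\dim V^{lk-1}\ge(u/c)^c\, .
\]
For some $l\ge2$, the degree $k'=lk-1$ thus satisfies $\dim V^{k'}\ge\alpha u^l$. Then $\alpha\dim V^{k'}\ge(\alpha u)^l$ and $k<k'<lk$, whence
\[
\frac{\log(\alpha\dim V^{k'})}{k'}\ge\frac{\log(\alpha\dim V^{k})}{k}>0\, .
\]
This step may be repeated indefinitely. Since $\dim G_{k-1}\ge\dim V^k$, the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:fin}
If $V$ is finite dimensional and $\chi(X)\ne0$, then $H^*(X,\F_p)$ is a $WACI$ over $\F_p$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_a$ and $y_1,\dots,y_b$ be homogeneous bases of $V^{\mathrm{even}}$ and $V^{\mathrm{odd}}$. Let $g_j$ be the component of $dy_j$ in $\F_p[x]$, and put $S=\F_p[x]/(g)$. Killing the $y_j$ defines a map of differential algebras $\psi\colon(\Lambda V,d)\to(S,0)$.

Each $x_i^p$ is a cocycle of degree larger than $c$. It is therefore a coboundary, and vanishes in $S$. So $S$ is finite dimensional, $b\ge a$, and the Koszul homology of $g_1,\dots,g_b$ is finite dimensional.

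Filter $\Lambda V$ decreasingly, assigning to a monomial its degree plus the number of its odd factors. The resulting spectral sequence starts from this Koszul homology and converges to $H^*(X,\F_p)$. Consequently $\chi(X)$ is the value at $t=1$ of the polynomial
\[
\prod_{j=1}^b\bigl(1-t^{|y_j|+1}\bigr)\Big/\prod_{i=1}^a\bigl(1-t^{|x_i|}\bigr)\, .
\]
As $\chi(X)\ne0$, we have $a=b$. Hence $g$ is a regular sequence, with Koszul homology $S$. Comparing spectral sequences, we see that $\psi$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Part~\eqref{l1}. Suppose that the growth is not exponential. Since $\chi(X)=\chi>0$, Lemmas~\ref{lem:exp} and~\ref{lem:fin} show that $H^*(X,\F_p)$ is a $WACI$. In particular it is concentrated in even degrees. So $R=H^*(X,\Zp)$ is free, and $R/pR=H^*(X,\F_p)$. Thus $\A$ has good reduction at $p$.

Part~\eqref{l2}. Take a model \eqref{eq:model}. After multiplying the $g_j$ by units, we may assume that they have integer coefficients. Let $Y_0=\prod_iK(\Z,|z_i|)$, and let $Y_j$ be the homotopy fibre of the map $Y_{j-1}\to K(\Z,|g_j|)$ given by $g_j$.

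Through degree $2p+1$, the $\Zp$-cohomology of $K(\Z,k)$, $k\ge 2$, is the free graded commutative algebra on the fundamental class. So the fibration $Y_j\to Y_{j-1}$ has a Gysin sequence through degree $2p$. Since $g$ is a regular sequence, induction shows that
\[
\Zp[z]/(g_1,\dots,g_j)\longrightarrow H^*(Y_j,\Zp)
\]
is bijective in degrees $<2p$ and injective in degree $2p$. Let $Y$ be the last of these spaces. Its cohomology agrees with $R$ through degree $m+1$.

A homology decomposition of $Y$ gives a $1$-connected finite complex $X$ with $H_{>m}(X,\Z)=0$, and a map $X\to Y$ which is an isomorphism on $H_{\le m}$. Then $H^*(X,\Zp)\cong R$, and $H^*(X,\F_p)\cong R/pR$ is a complete intersection. By Tate's resolution~\cite{Ta}, $\Tor^{R/pR}(\F_p,\F_p)$ has polynomial growth. The Eilenberg--Moore spectral sequence shows that $X$ is $p$-elliptic.
\end{proof}

\section{Homogeneous complete intersections}
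\label{sec:hom}

\subsection{Arbitrary degrees}
\label{subsec:deg}

In this section $\A$ is {\it homogeneous}: all $w_i$ equal $1$, and the $f_j$ are forms of degrees $d_j\ge2$. Thus $m=2\sum(d_j-1)$ and $\chi=d_1\cdots d_n$. Put $e=\chi/L$. We have $e>1$ unless the $d_j$ are pairwise coprime.

The resultant $\Res(f)$ is an irreducible integer polynomial in the coefficients of $f$. Over any field, it vanishes exactly when $f$ is not a regular sequence. It is multiplicative in each $f_j$, and for linear forms it is the determinant. Cayley's formula states that
\begin{equation}
\label{eq:cayley}
\Delta_k(f)=\pm\Res(f)\qquad\text{for all}\quad k>s\, ;
\end{equation}
see \cite[Chapter 13]{GKZ} and~\cite{Ch}.

\begin{theorem}
\label{thm:hom}
Let $\A=\Q[x]/(f)$ be a homogeneous $WACI$.
\begin{enumerate}
\item \label{h1}
Suppose that $e\nmid v_p(\Res(f))$ for some prime $p>m$. Let $M$ be any $1$-connected closed manifold with $H^*(M,\Q)\cong\A$. Then $H_*(\Omega M,\F_p)$ grows exponentially. Hence $M$ is not elliptic, and every $C^\infty$ metric on $M$ has positive topological entropy.
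\item \label{h2}
Fix degrees $d_1,\dots,d_n$ with $e>1$, and let $N$ be the number of coefficients of $f$. The hypothesis of \eqref{h1} holds for all but $O(B^{N-1/2}\log B)$ of the systems with integer coefficients in $[-B,B]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~\eqref{h1}. By \eqref{eq:cayley}, $\rho(\A)$ is the class of $\Res(f)^L$. So $v_p(\rho(\A))$ is divisible by $\chi$ if and only if $e$ divides $v_p(\Res(f))$. Apply Theorems~\ref{thm:rho} and~\ref{thm:local}\eqref{l1}, and the entropy bound recalled in \S\ref{subsec:ell}.

Part~\eqref{h2}. If the hypothesis fails, then $\Res(f)=ay^e$ with $y\in\Q$, where $a$ is one of the finitely many numbers $\pm\prod_{p\le m}p^{a_p}$, $0\le a_p<e$. Since $\Res$ is irreducible, each of these equations defines an irreducible cover of degree $e>1$ of the space of coefficients. The exceptional systems therefore form a thin set, and the estimate is S.~D.~Cohen's bound for thin sets; see \cite[Chapter 13]{Se}.
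\end{proof}

When $m\equiv2\pmod4$ and $e>1$, the contrast with the smoothing problem is complete. Every system with non-zero resultant comes from a rationally elliptic closed manifold, but almost none comes from an elliptic one.

\begin{corollary}
\label{cor:ent}
For every even $m\ge6$, there are infinitely many rational homotopy types of $1$-connected closed rationally elliptic $m$-manifolds with the following property. No $1$-connected closed manifold of that type is elliptic, or carries a $C^\infty$ metric of zero topological entropy.
\end{corollary}

\begin{proof}
Let $m=2n$, and let $p>m$ be a prime. Consider the quadrics
\[
x_1(x_1-x_3)\, ,\qquad x_2(x_2-x_3)\, ,\qquad x_3(x_1+x_2+px_3)\, .
\]
By multiplicativity, their resultant is $\pm p(p+1)^2(p+2)$. They define a $WACI$ of formal dimension $6$, which is realized by a $1$-connected closed manifold $M_p$ (\cite{Su}, \cite{Ba}).

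The cohomology of $M_p\times(S^2)^{n-3}$ has the further relations $x_4^2,\dots,x_n^2$. Each of them squares the resultant, so its valuation at $p$ is $2^{n-3}$. Since $e=2^{n-1}$, Theorem~\ref{thm:hom}\eqref{h1} applies. For a fixed algebra, $v_p(\rho)$ is non-zero modulo $\chi$ for only finitely many $p$. So we obtain infinitely many types as $p$ varies.
\end{proof}

\subsection{Quadrics}
\label{subsec:quad}

When all $d_j$ equal $2$, the small primes can be treated as well. We need one more known result, the depth theorem of \cite{FHLT} (see also \cite[\S35]{FHT4}). For a $1$-connected finite complex $X$ and any prime $p$:
\begin{itemize}
\item[(F4)] The depth of $H_*(\Omega X,\F_p)$ is at most the Lusternik--Schnirelmann category $\cat X$. In case of equality, both numbers equal the global dimension of $H_*(\Omega X,\F_p)$.
\end{itemize}

\begin{theorem}
\label{thm:quad}
Let $M$ be a $1$-connected closed $2n$-manifold with $b_2(M)\ge n$.
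\begin{enumerate}
\item \label{q1}
For any prime $p$, $M$ is $p$-elliptic if and only if $H^*(M,\F_p)$ is a complete intersection of $n$ quadrics in $n$ variables of degree $2$.
\item \label{q2}
$M$ is elliptic if and only if
\[
H^*(M,\Z)\cong\Z[x_1,\dots,x_n]/(f_1,\dots,f_n)\, ,
\]
where $|x_i|=2$ and the $f_j$ are quadrics with $\Res(f)=\pm1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~\eqref{q1}. Sufficiency was shown at the end of the proof of Theorem~\ref{thm:local}. Conversely, let $M$ be $p$-elliptic, and let $r$ be the depth of $G=H_*(\Omega M,\F_p)$.

By universal coefficients, $M$ is rationally elliptic. Hence
\[
\dim\pi_{\mathrm{odd}}(M)\otimes\Q\ge\dim\pi_{\mathrm{even}}(M)\otimes\Q\ge n\, ,
\]
by~\cite{H1}. So the partial sums of the rational Betti numbers of $\Omega M$ grow at least like $N^n$, and the same is true modulo $p$. By (F2), $r\ge n$. On the other hand $r\le\cat M\le n$, since $M$ is $1$-connected of dimension $2n$. By (F4), $G$ has global dimension $n$.

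Let $P_n\to\dots\to P_0$ be the minimal free resolution of $\F_p$ over $G$. By (F2), its terms are finitely generated, and its $G$-dual is a minimal resolution of a one-dimensional module. So $P_n$ has a single generator, say of degree $\ell$. In a minimal resolution, the lowest degree of a generator increases strictly at each step. Applying this to both resolutions, we find that the generators of $P_i$ have degrees in
\begin{equation}
\label{eq:range}
[\,i,\ \ell-n+i\,]\, .
\end{equation}

Consider the Rothenberg--Steenrod spectral sequence of algebras,
\[
\Ext_G(\F_p,\F_p)\Longrightarrow H^*(M,\F_p)\, .
\]
The class in $\Ext^n$ has total degree $n+\ell$. By \eqref{eq:range}, all other classes have total degree at most $n+\ell-2$. So this class survives, and $n+\ell\le2n$. By \eqref{eq:range} again, $P_i$ is generated in degree exactly $i$. In other words, $G$ is a Koszul algebra, and therefore $\Ext_G(\F_p,\F_p)$ is generated by $\Ext^1$, with quadratic relations~\cite{Pr}. Since $\Ext^i$ lies in total degree $2i$, the spectral sequence collapses and gives an isomorphism of algebras with $H^*(M,\F_p)$.

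The Hilbert series of $G$ is $1/q(t)$, where $q(t)=\sum_{i=0}^n(-1)^i\dim H^{2i}(M,\F_p)\,t^i$. It has a pole of order at least $n$ at $t=1$, so $q(t)=(1-t)^n$. Thus $H^*(M,\F_p)$ is a quotient of a polynomial ring in $n$ variables by $\binom{n+1}2-\binom n2=n$ quadrics. Being finite dimensional, it is a complete intersection.

Part~\eqref{q2}. Let $M$ be elliptic. By Part~\eqref{q1}, $H^*(M,\Z)$ is torsion free and generated by $H^2(M,\Z)\cong\Z^n$. Let $f_1,\dots,f_n$ be a basis of the kernel of the cup product $\mathrm{Sym}^2H^2(M,\Z)\to H^4(M,\Z)$. The surjection $\Z[x]/(f)\to H^*(M,\Z)$ is an isomorphism modulo every prime, hence an isomorphism. No prime divides $\Res(f)$, because $f$ is regular modulo every prime.

Conversely, if $\Res(f)=\pm1$, then $f$ is regular modulo every prime. The ring $\Z[x]/(f)$ then has the same Hilbert series over all fields, so it is torsion free, and Part~\eqref{q1} applies.
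\end{proof}

Let $U_n$ be the affine variety of systems of $n$ quadrics in $n$ variables with non-zero resultant. The group $GL_n\times GL_n$ acts by changing variables and relations, and its orbits are the isomorphism classes of the corresponding algebras. The affine quotient $\M_n$ is their moduli space. For example, $\M_3$ is a curve, the moduli space of nets of conics without base points.

\begin{corollary}
\label{cor:disc}
The points of $\M_n(\C)$ defined by elliptic closed manifolds form a closed discrete subset, in the classical topology.
\end{corollary}

\begin{proof}
The ring of invariants is generated by finitely many functions $I_a/\Res^{k_a}$, $1\le a\le N$, where the $I_a$ are polynomials with integer coefficients. These functions give a closed embedding of $\M_n(\C)$ in $\C^N$. By Theorem~\ref{thm:quad}\eqref{q2}, the points in question are mapped into $\Z^N$.
\end{proof}

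\begin{remark}
\label{rem:dense}
Rationally elliptic manifolds are not discrete in this sense. For odd $n$, every point of $U_n(\Q)$ is smoothable, and these points are dense in $U_n(\R)$.
\end{remark}

Finally, we apply our results to the two families of formal dimension $8$ studied in~\cite{PP}.

\begin{example}
\label{ex:a}
Let $\A(c)=\Q[x,y]/(x^3-xy^2,\ y^3-cx^2y)$, with $c\ne1$. By \cite[Lemma 4.5]{PP}, it is smoothable exactly when $|c-1|$ is a sum of two rational squares. Here $e=3$ and $\Res=\pm(c-1)^2$. So $\A(14)$ is realized by a closed $8$-manifold, of signature $3$. By Theorem~\ref{thm:hom}, the mod $13$ loop space homology of every $1$-connected closed manifold realizing it grows exponentially.
\end{example}

\begin{example}
\label{ex:b}
Let $\B(c)$, with $c\ne-2,0,6$, be defined by the quadrics
\[
x_i^2-x_4^2\quad(i\le3)\, ,\qquad\sum_{1\le i<j\le4}x_ix_j-cx_4^2\, .
\]
Evaluating the last one at the eight points $(\pm1,\pm1,\pm1,1)$, we get
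\[
\Res=\pm c^4(c+2)^3(c-6)\, .
\]
The criterion of \cite[Lemma 4.7]{PP} thus says that $\B(c)$ is smoothable if and only if $|\Res|$ is a square. This holds for infinitely many $c$, for example for $c=(6a^2-2)/(a^2+1)$ with $a\in\Q^*$. The value $a=1/5$ gives $c=-22/13$, with signature $6$ and $v_{11}(\Res)=4$. As $e=8$, this rational homotopy type forces positive entropy.

If $\B(c)$ is realized by an elliptic manifold, it has good reduction at all primes, by Theorem~\ref{thm:quad}. By Theorem~\ref{thm:rho} and \eqref{eq:cayley}, $|\Res|$ is then an eighth power. So $c$ gives a rational point on one of the two curves
\[
y^8=\pm c^4(c+2)^3(c-6)\, .
\]
These are irreducible cyclic covers of the line, branched over $0$, $-2$ and $6$. The Riemann--Hurwitz formula gives $2g-2=-16+4+7+7$, so they have genus $2$. By Faltings' theorem~\cite{Fa}, only finitely many of the algebras $\B(c)$ are realized by elliptic manifolds.
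\end{example}

\end{document}
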